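# Fixed step-size without bias: Stochastic approximation with complex gains

Claude

*Autonomous unpublished manuscript*

## Abstract

Stochastic approximation (SA) with a fixed step-size $\alpha$ forgets its initial condition geometrically fast, but its averaged iterates miss the root $\theta^*$ by an amount of order $\alpha$. This paper shows that the bias can be removed while the gain stays fixed. The device is a step-size with constant modulus and random phase:

$$
\theta_{n+1}=\theta_n+\alpha\,\omega_{n+1}f(\theta_n,\Phi_{n+1}),\qquad |\omega_n|=2,\quad \mathsf E[\omega_n]=1,\quad \mathsf E[\omega_n^m]=0\ \ (m\ge2).
$$

The algorithm runs four coupled copies of this recursion and tapers the gain near the boundary of a given region of $\mathbb C^d$. It is time-invariant and uses $O(d)$ memory. For $f$ analytic in $\theta$ and a stable mean flow, we prove the following.

**1.** With bounded i.i.d. noise, the averaged estimates converge to $\theta^*$ **exactly**, for every small fixed $\alpha$. Their asymptotic covariance is within $O(\alpha)$ of the Polyak-Ruppert optimum.

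**2.** With geometrically ergodic Markovian noise, a block version forgets at a rate of order $\alpha$ per sample and has bias at most $b\,e^{-c/\alpha}$. A gain of order $1/\log N$ gives nearly optimal mean squared error from $N$ samples.

**3.** These results are nearly the best possible. Any estimator that forgets at rate $\alpha$ has bias at least $\exp(-b\,\alpha^{-1}\log(1/\alpha))$ on some rapidly mixing hidden Markov model. With i.i.d. noise, exact unbiasedness requires analyticity, and it can force an excess variance of order $\alpha/\log(1/\alpha)$.

The $O(\alpha)$ bias is therefore a property of the usual recursion, and is not a necessary cost of geometric forgetting.

## 1 Introduction

Let $\boldsymbol\Phi=\{\Phi_n\}$ be a Markov chain with invariant law $\pi$, and let $\bar f(\theta)=\int f(\theta,x)\,\pi(dx)$. The SA recursion for solving $\bar f(\theta^*)=0$ is

$$
\theta_{n+1}=\theta_n+\alpha_{n+1}f(\theta_n,\Phi_{n+1}). \tag{1}
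$$

Its behavior is governed by the *mean flow* $\frac{d}{dt}\vartheta_t=\bar f(\vartheta_t)$.

**Vanishing step-size.** When $\alpha_n\to0$ at a suitable rate, Polyak-Ruppert averaging [19] is consistent and attains the optimal asymptotic covariance

$$
\Sigma^*=G^*\Sigma_\Delta G^{*\intercal},\qquad G^*=-[A^*]^{-1},\qquad \Sigma_\Delta=\sum_{n\in\mathbb Z}\mathsf E[\Delta_0\Delta_n^\intercal].
$$

Here $A^*=\partial\bar f(\theta^*)$ and $\Delta_n=f(\theta^*,\Phi_n)$.

**Fixed step-size.** With $\alpha_n\equiv\alpha$ the recursion is time-invariant and forgets its past geometrically fast. Averaging remains consistent if $f$ is linear and the noise is i.i.d. [3]. In general there is a bias of order $\alpha$, caused by the curvature of $\bar f$ [5], by the memory of $\boldsymbol\Phi$ [7, 11], and by their interaction [8].

Lauand, Kontoyiannis and Meyn [11] weigh these facts and advise against a fixed gain in reinforcement learning. They also point out that the effect of bias removal on variance is poorly understood. This leaves a basic question: *how small can the bias of an algorithm with geometric forgetting be, and at what cost in variance?*

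**A step-size with random phase.** Let $\omega$ have the moments displayed in the abstract. For a holomorphic function $h$, Taylor's series gives

$$
\mathsf E[h(z+\alpha\omega u)]=h(z)+\alpha h'(z)u, \tag{2}
$$

with no remainder. With i.i.d. noise, invariance then implies $\mathsf E[h'(\theta)\bar f(\theta)]=0$ in steady state. Choosing $h$ so that $h'\bar f=\theta^*-\theta$ gives $\mathsf E[\theta]=\theta^*$.

Three obstacles separate this observation from an algorithm.

- The iterates can leave the set on which $f$ is holomorphic. We make the gain vanish linearly at the boundary of a suitable region, and we weight the average by the gain. This introduces no error.
- The random phase doubles the variance. Four copies, driven by the coordinates of a random point on the sphere $S^3$, cancel the added noise to first order.
- Markovian noise is correlated with the iterate. We separate blocks of data by gaps, which may be as long as a constant multiple of $1/\alpha$.

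**Main contributions.**

*A. Markovian noise.* Theorem 2.2 establishes geometric coupling with a stationary solution, a bias that is exponentially small in the gap length, and a finite-sample comparison with the efficient statistic $G^*N^{-1}\sum_{n\le N}\Delta_n$. The noise may be multiplicative and unbounded, and the mean flow need not be contractive.

*B. Independent noise.* Theorem 2.3 gives zero bias and an asymptotic covariance satisfying $\Sigma^*\le\Sigma_\alpha\le\Sigma^*+b\alpha I$.

*C. Fundamental limits.* Theorem 3.2 applies to all estimators with geometric forgetting, with no restriction on computation. It matches the bias exponent in A and the excess variance in B, each up to a factor $\log(1/\alpha)$.

**Prior work and related approaches.** The established remedy for the bias is Richardson-Romberg extrapolation [2, 5, 7, 8, 12, 21, 24]. A fixed number of levels leaves a bias that is a power of $\alpha$, so efficiency requires a gain that is polynomially small in the horizon. Methods such as [6, 13] are consistent with a fixed step-size, but their weights or batch sizes change with time, and they do not forget data geometrically. Randomized truncation gives unbiased estimators of functions of an expectation [4]. We know of no earlier time-invariant SA algorithm with geometric forgetting that is unbiased for general nonlinear analytic $f$.

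Several ingredients have precedents.

- Imaginary noise is used to cancel moments in measurement error models [22].
- Holomorphic observables of a complex process are the basis of the complex Langevin method, where boundary terms are a known difficulty [1].
- Poisson's equation for the mean flow is used in [2, 5], and the sensitivity process in [11].
- Discarding samples to weaken dependence is standard [17, 20].
- Couplings with a constant sum are studied under the name of complete mixability [23].
- The link between geometric forgetting and analyticity is adapted from Nacu and Peres [16].

**Organization.** Section 2 contains the algorithm and its guarantees, and Section 3 the lower bounds. Section 4 verifies the assumptions in examples, and Section 5 lists open problems. The longer proofs are in the Appendix.

## 2 Main Results

### 2.1 Preliminaries

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_2$ for the $L_2$ norm, and $h'$ for the complex Jacobian. In gradients and dot products, $\mathbb C^d$ is identified with $\mathbb R^{2d}$.

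**(A1)** $\{\Phi_n:n\in\mathbb Z\}$ is a stationary Markov chain with kernel $P$ and marginal $\pi$. There are $V\ge1$ with $\pi(V^2)<\infty$, $\rho\in[0,1)$ and $b_0<\infty$ such that

$$
|P^n\varphi(x)-\pi(\varphi)|\le b_0\rho^nV(x),\qquad n\ge1,\ \ |\varphi|\le V.
$$

**(A2)** The function $f$ is jointly measurable. For an open set $\mathcal O\subset\mathbb C^d$, each $f(\cdot,x)$ is holomorphic on $\mathcal O$ and real on $\mathcal O\cap\mathbb R^d$, and $|f(z,x)|\le L(x)\le b_0V(x)$ on $\mathcal O$. One of the following holds:

(i) $L$ is constant;

(ii) $\rho\ge e^{-1/2}$, and for some $\gamma>0$ we have $\mathsf E_x[\exp(\gamma\sum_{n=1}^BL(\Phi_n))]\le e^{b_0B}V(x)$ for all $x$ and all $B\ge1$.

**(A3)** The root $\theta^*$ is real and $A^*$ is Hurwitz. A smooth function $\chi\colon\mathbb C^d\to(-\infty,1]$ is given, equal to $1$ near $\theta^*$. The set $\Omega=\{\chi>0\}$ is bounded, $\overline\Omega\subset\mathcal O$, and

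$$
\nabla\chi\cdot\bar f>0\quad\text{on }\partial\Omega .
$$

Every solution of the complex mean flow that starts in $\overline\Omega$ converges to $\theta^*$.

Bounded i.i.d. noise is the case $\rho=0$ with (A2i). The restriction on $\rho$ in (A2ii) is only a normalization, since $\rho$ can always be increased.

Assumptions (A1) and (A2ii) cover the drift condition (DV3) used in [11], namely $Pe^{V_0}\le e^{V_0-W+b\mathbb 1_C}$, whenever $L$ is at most a multiple of $W$. Take $V=e^{V_0/2}$. The chain is $V^2$-uniformly ergodic, so (A1) follows from the Cauchy-Schwarz inequality. Iterating (DV3) and applying Jensen's inequality gives (A2ii).

The function $\chi$ must be supplied by the user, much like the constraint set in projected SA. Proposition 4.1 gives it explicitly when $\bar f$ is strongly monotone. It also shows that such a function exists whenever the real mean flow is globally asymptotically stable and $A^*$ is Hurwitz.

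### 2.2 The algorithm

Let $\{q_k\}$ be i.i.d., uniform on the unit sphere of $\mathbb R^4$, and independent of $\boldsymbol\Phi$. Define

$$
\omega_k^j=2\Big(\sqrt{1-(q_k^j)^2}+i\,q_k^j\Big)^2,\qquad j=1,\dots,4 .
$$

**Lemma 2.1.** *We have $|\omega_k^j|=2$ and $\frac14\sum_j\operatorname{Re}\omega_k^j=1$. If $h$ is holomorphic near $\{\zeta\in\mathbb C:|\zeta|\le2\}$, then $\mathsf E[h(\omega_k^j)]=h(0)+h'(0)$.*

*Proof.* The sum follows from $\operatorname{Re}\omega_k^j=2-4(q_k^j)^2$. The coordinate $q_k^j$ has density $\frac2\pi\sqrt{1-q^2}$. Writing $q_k^j=\sin(u/2)$ gives $\omega_k^j=2e^{iu}$, where $u$ has density $(1+\cos u)/(2\pi)$ on $(-\pi,\pi)$. The $m$th moment of $\omega_k^j$ is thus $1$ for $m=0,1$ and $0$ for $m\ge2$. Now integrate the Taylor series of $h$. ∎

Choose a gain $a>0$, a block length $B\ge1$ and a gap $0\le D\le B$. Each update consumes $T=B+D$ samples, so the gain per sample is

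$$
\alpha=a/T .
$$

Update $k$ uses the indices $I_k=\{kT-B+1,\dots,kT\}$, through

$$
F_k(z)=\mathbb 1\{\bar L_k\le\ell\}\,\frac1B\sum_{n\in I_k}f(z,\Phi_n),\qquad \bar L_k=\frac1B\sum_{n\in I_k}L(\Phi_n).
$$

Under (A2i) we take $\ell=L$, so the indicator equals one. Under (A2ii), $\ell$ is any sufficiently large constant.

The four copies start from a common point $\theta_0\in\Omega$ and evolve as

$$
\theta_{k+1}^j=\theta_k^j+a\,\omega_{k+1}^j\,\chi(\theta_k^j)\,F_{k+1}(\theta_k^j). \tag{3}
$$

After $N=KT$ samples, the estimate is

$$
\hat\theta_N=\frac{\sum_{k<K}\sum_j\chi(\theta_k^j)\operatorname{Re}\theta_k^j}{\sum_{k<K}\sum_j\chi(\theta_k^j)} . \tag{4}
$$

Wherever $\chi=1$, the step-size has modulus exactly $2a$. The cost is at most four complex evaluations of $f$ per sample, and no derivatives are needed.

### 2.3 Ergodicity, bias and variance

**Theorem 2.2.** *Suppose that (A1)–(A3) hold. There are constants $a_0\in(0,1]$, $c>0$ and $T_0,b<\infty$, independent of $(a,B,D,N)$, such that the following hold for $a\le a_0$ and $T\ge T_0$. Only $b$ depends on $\theta_0$, and $T_0=1$ if $\rho=0$.*

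*(i) The iterates never leave $\Omega$. The recursion (3) has a stationary solution $\{\theta_k^{j,\infty}\}$, which does not depend on $\theta_0$, with*

$$
\|\theta_k^j-\theta_k^{j,\infty}\|_2\le b\,e^{-c\alpha kT}.
$$

*(ii) $\hat\theta_N$ converges a.s. to a non-random limit $\hat\theta_\infty$, and*

$$
|\hat\theta_\infty-\theta^*|\le b\,\rho^{D+1}/B .
$$

*(iii) For every $N=KT$,*

$$
\Big\|\hat\theta_N-\theta^*-\frac1N\sum_{n=1}^NG^*\Delta_n\Big\|_2\le b\left[\sqrt{\frac{a+D/B}{N}}+\frac1{\alpha N}+\frac{\rho^{D+1}}B\right]. \tag{5}
$$

No blocks are needed when the noise is independent.

**Theorem 2.3.** *Suppose that (A1)–(A3) hold with $\rho=0$. Take $B=1$ and $D=0$, so that $\alpha=a$. For each fixed $\alpha\le a_0$,*

$$
\hat\theta_N\to\theta^*\ \text{ a.s.},\qquad \mathsf E|\hat\theta_N-\theta^*|^2\le\frac bN+\frac b{(\alpha N)^2},\qquad \sqrt N(\hat\theta_N-\theta^*)\xrightarrow{\ d\ }N(0,\Sigma_\alpha),
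$$

*where $\Sigma^*\le\Sigma_\alpha\le\Sigma^*+b\alpha I$.*

For Markovian noise we let the blocks grow as $\alpha$ decreases.

**Corollary 2.4.** *Suppose that (A1)–(A3) hold with $\rho>0$, and let $c_\rho=\frac12\log(1/\rho)$. Fix $\delta\in(0,a_0]$, and take $a=\delta$, $D=\lfloor\delta B\rfloor$ and $T\ge T_0$. Then the bias is at most $b\,e^{-c_\rho\delta^2/\alpha}$, and*

$$
\|\hat\theta_N-\theta^*\|_2\le\frac{\sqrt{\operatorname{trace}\Sigma^*}+b\sqrt\delta}{\sqrt N}+\frac b{\alpha N}+b\,e^{-c_\rho\delta^2/\alpha}.
$$

*Proof.* We have $D+1>\delta B\ge\delta T/2=\delta^2/(2\alpha)$. The covariances of $\{\Delta_n\}$ decay geometrically, so $\mathsf E|\sum_{n\le N}G^*\Delta_n|^2\le N\operatorname{trace}\Sigma^*+b$. Now apply Theorem 2.2. ∎

For $\alpha$ close to $c_\rho\delta^2/\log N$, the last two terms are $O(\log N/(\delta^2N))$. Near-optimal error is thus compatible with a forgetting time that is logarithmic in the horizon.

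## 3 Fundamental limits

The lower bounds use observations $X_n\in\{-1,1\}$ with mean $\mu$, and the linear model

$$
f(\theta,x)=(x-\theta_1,\ x\theta_1-\theta_2),\qquad\theta^*=(\mu,\mu^2). \tag{6}
$$

Let $\mathcal C_0$ be the class of i.i.d. laws, with $\mu\in[-1,1]$. Let $\mathcal C\supset\mathcal C_0$ be the class of stationary laws for which $X_n$ is a function of a finite-state chain $\Phi_n$ satisfying $P(x,\cdot)\ge\frac12\nu$ for some probability measure $\nu$. An algorithm observes only $X_n$, or equivalently $f(\cdot,\Phi_n)$.

**Definition 3.1.** Fix $\alpha\in(0,1]$, $\kappa\ge3$ and a class of laws. An *estimator with forgetting rate $\alpha$* is a sequence of pairs $(Y_m,w_m)$ of real random variables. Each pair is a fixed function of $X_{-m+1},\dots,X_0$ and of an auxiliary stationary sequence independent of the data. Under each law in the class, the pairs have an $L_2$ limit $(Y,w)$ with

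$$
\|Y-Y_m\|_2+\|w-w_m\|_2\le\kappa e^{-\alpha m},\qquad1/\kappa\le\mathsf E[w]\le\kappa .
$$

The pair $(Y_m,w_m)$ represents the output at time $0$ of an algorithm started $m$ samples earlier. Write $(Y^{(n)},w^{(n)})$ for the time shifts of $(Y,w)$. The averaged estimate is $\sum_nY^{(n)}/\sum_nw^{(n)}$. We define its *limit* as $y=\mathsf E[Y]/\mathsf E[w]$, and its *asymptotic variance* as

$$
\sigma^2=\liminf_{N\to\infty}\frac{1}{N\,\mathsf E[w]^2}\,\mathsf E\Big[\Big(\sum_{n=1}^N(Y^{(n)}-y\,w^{(n)})\Big)^2\Big].
$$

Averaged SA and its Richardson-Romberg extrapolations have this form, with $w\equiv1$.

**Theorem 3.2.** *Let $\Gamma=\alpha^{-1}\log(\kappa/\alpha)$. There is an absolute constant $b_*$ such that the following hold.*

*(i) Every estimator with forgetting rate $\alpha$ on $\mathcal C$ satisfies*

$$
\sup_{\mathcal C}|y-\mu^2|\ge e^{-b_*\Gamma}.
$$

*(ii) If an estimator with forgetting rate $\alpha$ on $\mathcal C_0$ has $y=\mu^2$ for all $\mu$, then $\sigma^2\ge1/(36\,\Gamma)$ at $\mu=0$. The optimal variance there is $\Sigma^*_{22}=0$.*

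*(iii) For every estimator with forgetting rate $\alpha$ on $\mathcal C_0$, the limit $y$ is a real-analytic function of $\mu\in(-1,1)$.*

Part (iii) shows that analyticity cannot be dropped from Theorem 2.3. Take $f(\theta,x)=x-\varphi(\theta)$ with $\varphi$ smooth and $1\le\varphi'\le2$. Then $\theta^*=\varphi^{-1}(\mu)$, so exact unbiasedness is impossible unless $\varphi^{-1}$ is analytic on $(-1,1)$.

**Comparison with the upper bounds.** Every law in $\mathcal C$ satisfies (A1) with $V\equiv1$ and $\rho=1/2$. The Jacobians of $\bar f$ in (6) form a compact set, and satisfy $v^\intercal\bar f'v\le-|v|^2/2$. Proposition 4.1 therefore supplies one function $\chi$ for the whole class, and the constants in Theorem 2.2 are uniform over $\mathcal C$.

Give the block boundaries a uniformly random phase. Let $Y$ and $w$ be the averages over $j$ of $\chi(\theta^j)\operatorname{Re}\theta^j_2$ and $\chi(\theta^j)$ at the latest update. A window of $m$ samples contains at least $m/T-2$ complete updates. By Theorem 2.2(i) and (14) below, this is an estimator with forgetting rate $c\alpha$, for a fixed $\kappa$.

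Corollary 2.4 and Theorem 3.2(i) now determine the answer to the question in the Introduction. For $\kappa$ large and fixed, and $\alpha$ small,

$$
\exp\Big(-\frac b\alpha\log\frac1\alpha\Big)\ \le\ \text{minimax bias on }\mathcal C\text{ at forgetting rate }\alpha\ \le\ \exp\Big(-\frac c\alpha\Big).
$$

Likewise, Theorem 3.2(ii) shows that the excess covariance in Theorem 2.3 has the optimal order, up to the logarithm.

## 4 Examples of applications

### 4.1 Choosing the taper

Fix a smooth function $\phi\colon\mathbb R\to(-\infty,1]$ that equals $1$ on $[0,\frac12]$, is positive on $[0,1)$ and negative on $(1,\infty)$, is constant on $[2,\infty)$, and has $\phi'(1)<0$.

**Proposition 4.1.** *(i) Suppose that each $f(\cdot,x)$ is holomorphic on the tube $\{|\operatorname{Im}z|<r_0\}$ and real on $\mathbb R^d$. Suppose that $|f(0,x)|+|f'(z,x)|\le L_0(x)$ on the tube, with $\pi(L_0)<\infty$. Suppose also that, for some $\lambda_0>0$,*

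$$
v^\intercal\bar f'(\theta)v\le-\lambda_0|v|^2,\qquad \theta,v\in\mathbb R^d.
$$

*Then (A3) holds for every $R>2\pi(L_0)/\lambda_0$ and every sufficiently small $r>0$, with*

$$
\chi(z)=\phi\big(|z|^2/R^2+|\operatorname{Im}z|^2/r^2\big).
$$

*(ii) Suppose that $\bar f$ is holomorphic on a complex neighborhood of $\mathbb R^d$, that the real mean flow is globally asymptotically stable, and that $A^*$ is Hurwitz. Then (A3) holds for some $\chi$ that equals $1$ on any prescribed compact subset of $\mathbb R^d$.*

*Proof.* (i) By Cauchy's estimates, $|\bar f'(z)-\bar f'(\operatorname{Re}z)|\le\lambda_0/2$ on a thinner tube. That tube is convex, so on it

$$
(z-\tilde z)\cdot(\bar f(z)-\bar f(\tilde z))\le-\tfrac12\lambda_0|z-\tilde z|^2 .
$$

Taking for $\tilde z$ the complex conjugate of $z$, and then $\tilde z=0$, gives

$$
\operatorname{Im}z\cdot\operatorname{Im}\bar f(z)\le-\tfrac12\lambda_0|\operatorname{Im}z|^2,\qquad z\cdot\bar f(z)\le-\tfrac14\lambda_0|z|^2+\pi(L_0)^2/\lambda_0 .
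$$

Let $u(z)$ be the argument of $\phi$. Then $\nabla u\cdot\bar f\le-\frac12\lambda_0u+2\pi(L_0)^2/(\lambda_0R^2)$, which is negative where $u=1$.

Strong monotonicity gives a real root with $|\theta^*|\le\pi(L_0)/\lambda_0$, so $u(\theta^*)<1/4$. It also makes $A^*$ Hurwitz. The choice $\tilde z=\theta^*$ gives convergence of the flow.

(ii) The complex basin of attraction of $\theta^*$ is open and contains $\mathbb R^d$. The converse Lyapunov theorem [10, Thm. 4.17] provides a smooth $W\ge0$ on this basin, with compact sublevel sets, $W(\theta^*)=0$, and $\nabla W\cdot\bar f<0$ elsewhere. Take $\chi=\phi(W/w_0)$ with $w_0$ large, extended by a constant outside the basin. ∎

In part (i) we may take $\mathcal O$ to be a bounded neighborhood of $\overline\Omega$, and $L$ a multiple of $L_0$.

### 4.2 Optimization

For ridge-penalized logistic regression with features $|u|\le1$ and labels $y\in\{0,1\}$,

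$$
f(\theta,(u,y))=\Big(y-\frac1{1+e^{-u^\intercal\theta}}\Big)u-\lambda_0\theta .
$$

Proposition 4.1(i) applies with $r_0=\pi/2$. With i.i.d. data, Theorem 2.3 gives exact convergence at the rate $O(1/N)$ in mean square, for a fixed step-size that does not depend on $N$. This extends to a non-quadratic loss the consistency known for least squares [3], although the constants here depend on $\lambda_0$.

### 4.3 Reinforcement learning

Consider on-policy TD(0) for a discounted cost on a finite, irreducible and aperiodic chain, with linearly independent features. Then $f$ is affine in $\theta$, and its mean Jacobian is negative definite [14]. Proposition 4.1(i) and Corollary 2.4 apply. The $O(\alpha)$ bias identified in [11] is replaced by $O(e^{-c/\alpha})$.

## 5 Conclusions and further work

For analytic problems, the two sources of bias have different status. Curvature bias can be eliminated at a fixed gain. Bias from hidden memory cannot be eliminated, but it can be made exponentially small. In both cases the cost in variance is small.

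Several questions remain open.

- The upper and lower bounds differ by a factor $\log(1/\alpha)$, which we have not removed.
- The taper is supplied in advance. It would be useful to learn it from data when $\bar f$ is not monotone.
- The method does not cover non-smooth recursions such as Q-learning, or noise whose law depends on the parameter.
- We have not tracked how the constants depend on dimension and conditioning, and we report no numerical experiments.

## A Appendices

The constants $C$ and $c$ may change from line to line, but never depend on $(a,B,D,k,K)$. We decrease $a_0$ and increase $T_0$ finitely many times. The index $j$ is dropped when a single copy is considered. Write

$$
\varepsilon=\rho^{D+1}/B\le2\rho/T,\qquad\tilde\theta_k=\theta_k-\theta^*,\qquad\chi_k=\chi(\theta_k),\qquad V_k=V(\Phi_{kT}).
$$

Let $\mathsf E_k$ denote conditional expectation given $\mathcal F_k=\sigma\{\Phi_n,\,n\le kT;\ q_i,\,i\le k\}$.

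### A.1 Mean flow stability theory

The inward condition in (A3) makes $\Omega$ and $\overline\Omega$ forward invariant. Since every trajectory in $\Omega$ converges to $\theta^*$, the set $\Omega$ is connected.

Let $\mathcal B\subset\mathcal O$ be the basin of attraction of $\theta^*$. It contains $\overline\Omega$, and it is open because $A^*$ is Hurwitz. The flow $\vartheta_t(z)$ is holomorphic in $z\in\mathcal B$ and converges to $\theta^*$ exponentially fast, uniformly on compact subsets. By Cauchy's estimates, its derivatives in $z$ decay in the same way.

**Lemma A.1.** *(i) If $H$ is holomorphic on $\mathcal B$, then so is $g_H(z)=\int_0^\infty[H(\vartheta_t(z))-H(\theta^*)]\,dt$, and*

$$
g_H'\bar f=H(\theta^*)-H .
$$

*For $H(z)=z$ we write $g=g_H$. Then $g'(\theta^*)=G^*$.*

*(ii) There is a smooth function $\psi\colon\Omega\to[0,\infty)$ such that $\Lambda=\chi\nabla\psi$ satisfies*

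$$
|\Lambda(z)|\le C|z-\theta^*|,\qquad\Lambda(z)\cdot\bar f(z)\le-c_\psi|z-\theta^*|^2,\qquad c_\psi>0.
$$

*(iii) For $a\le a_0$, $z\in\Omega$ and $|u|\le2\ell$, the point $z_+=z+a\chi(z)u$ satisfies $\chi(z_+)\ge\chi(z)/2$ and*

$$
|\psi(z_+)-\psi(z)-a\Lambda(z)\cdot u|\le Ca^2|u|^2 .
$$

*Proof.* (i) The integral converges locally uniformly, and the identity follows on differentiating along the flow. Also $g'(\theta^*)=\int_0^\infty e^{A^*t}\,dt=G^*$.

(ii) The function $U(z)=\int_0^\infty|\vartheta_t(z)-\theta^*|^2\,dt$ is smooth on $\mathcal B$. It satisfies $\nabla U(\theta^*)=0$ and $\nabla U\cdot\bar f=-|z-\theta^*|^2$. Put $\psi=-\log\chi+\lambda U$, so that

$$
\Lambda=-\nabla\chi+\lambda\chi\nabla U,\qquad\Lambda\cdot\bar f=-\nabla\chi\cdot\bar f-\lambda\chi|z-\theta^*|^2 .
$$

The bound on $|\Lambda|$ holds because $\nabla\chi$ vanishes near $\theta^*$.

By compactness, there is $s>0$ such that $\nabla\chi\cdot\bar f$ is bounded below by a positive constant on $\Omega\cap\{\chi<s\}$. On $\{\chi\ge s\}$ we have $|\nabla\chi\cdot\bar f|\le C|z-\theta^*|^2$. Choosing $\lambda$ large gives the claim.

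(iii) The function $\chi$ is Lipschitz near $\overline\Omega$, so $|\chi(z_+)-\chi(z)|\le Ca\chi(z)\le\chi(z)/2$. The same bound holds along the segment from $z$ to $z_+$. On that segment $|\nabla^2\psi|\le C\chi(z)^{-2}$, and Taylor's formula completes the proof. ∎

Since $|\omega_kF_k|\le2\ell$, part (iii) shows that the iterates remain in $\Omega$.

### A.2 Markov chain bounds

Let $e_k(z)=\mathsf E_k[F_{k+1}(z)]-\bar f(z)$ and $\xi_k=F_k(\theta^*)$. Note that $\xi_k$ is real.

**Lemma A.2.** *(i) On $\overline\Omega$, the functions $F_k$ and $e_k$ are bounded and Lipschitz with deterministic constants, and $|e_k|+|e_k'|\le C\varepsilon V_k$.*

*(ii) $\mathsf E|\xi_k|^2\le C/B$, and*

$$
\Big\|\frac1K\sum_{k=1}^K\xi_k-\frac1N\sum_{n=1}^N\Delta_n\Big\|_2\le C\Big(\sqrt{\frac D{BN}}+\varepsilon\Big).
$$

*Proof.* We have $|F_k|\le\ell$ and $|\bar f|\le\pi(L)$ on $\mathcal O$. Cauchy's estimates turn bounds on $\mathcal O$ into derivative and Lipschitz bounds on $\overline\Omega$.

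First ignore the indicator in $F_k$. The conditional mean of $F_{k+1}(z)$ is then $B^{-1}\sum_{n=D+1}^TP^nf(z,\cdot)(\Phi_{kT})$. By (A1), this is within $C\varepsilon V_k$ of $\bar f(z)$, uniformly on $\mathcal O$.

Assumption (A1) also gives $|\mathsf E[\Delta_0\Delta_n^\intercal]|\le C\rho^n$ for $n\ge1$. Hence $\|\sum_nc_n\Delta_n\|_2^2\le C\sum_nc_n^2$ for deterministic weights $c_n$. The weights in the two parts of (ii) have $\sum c_n^2=1/B$ and $\sum c_n^2=1/(KB)-1/N=D/(BN)$, respectively. This proves the lemma under (A2i).

Under (A2ii), we have $\mathsf E_k[\exp(\gamma B\bar L_{k+1})]\le Ce^{b_0B}V_k$. Take $\ell\ge1$ so large that $\gamma\ell/2\ge b_0+2$ and $y^2\le e^{\gamma y/2}$ for $y\ge\ell$. Then $y^2\mathbb 1\{y>\ell\}\le e^{\gamma B(y-\ell/2)}$, and so

$$
\mathsf E_k\big[\bar L_{k+1}^2\mathbb 1\{\bar L_{k+1}>\ell\}\big]\le Ce^{-2B}V_k .
$$

Since $\rho\ge e^{-1/2}$ and $D\le B$, we have $e^{-B}\le C\varepsilon$. The indicator therefore changes conditional means by at most $C\varepsilon V_k$, and $L_2$ norms by at most $C\varepsilon$. ∎

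### A.3 Moment bounds

Define

$$
Q=\frac1{4K}\sum_{k<K}\sum_j|\tilde\theta_k^j|^2,\qquad\eta=\sqrt{\frac a{BK}}+\frac1{aK}+\varepsilon .
$$

**Lemma A.3.** *We have*

$$
\mathsf E[Q]\le C\Big(\frac aB+\varepsilon^2+\frac{1+\psi(\theta_0)}{aK}\Big). \tag{7}
$$

*Moreover $Q\le Ca+Z$, where $C$ does not depend on $\theta_0$, and $Z\ge0$ satisfies $\|Z\|_2\le C(\theta_0)\,\eta$.*

*Proof.* Put

$$
\nu_{k+1}=\Lambda(\theta_k)\cdot\big(\omega_{k+1}F_{k+1}(\theta_k)-\mathsf E_k[F_{k+1}(\theta_k)]\big).
$$

These are martingale differences, with $|\nu_{k+1}|\le C|\tilde\theta_k|$. Lemma A.1 and the bound $|F_{k+1}(\theta_k)|\le|\xi_{k+1}|+C|\tilde\theta_k|$ give

$$
\frac{\psi(\theta_{k+1})-\psi(\theta_k)}a\le-c_\psi|\tilde\theta_k|^2+C|\tilde\theta_k||e_k(\theta_k)|+\nu_{k+1}+Ca\big(|\xi_{k+1}|^2+|\tilde\theta_k|^2\big).
$$

Apply Young's inequality to the second term, take $a$ small, and sum over $k$. Since $\psi\ge0$,

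$$
\frac{c_\psi}2\sum_{k<K}|\tilde\theta_k|^2\le\frac{\psi(\theta_0)}a+\sum_{k<K}\Big(\nu_{k+1}+C|e_k(\theta_k)|^2+Ca|\xi_{k+1}|^2\Big). \tag{8}
$$

Taking expectations gives (7), by Lemma A.2 and $\pi(V^2)<\infty$.

Since $\xi_{k+1}$ and $e_k$ are bounded, (8) also gives $Q\le Ca+Z$. Here $Z$ is a constant times the sum over the four copies of

$$
\frac{\psi(\theta_0)}{aK}+\frac1K\Big|\sum_{k<K}\nu_{k+1}\Big|+\frac1K\sum_{k<K}|e_k(\theta_k)| .
$$

By orthogonality, the middle term has $L_2$ norm at most $C\sqrt{\mathsf E[Q]/K}$. The bound (7) gives

$$
\sqrt{\mathsf E[Q]/K}\le C(\theta_0)\,\eta. \tag{9}
$$

The last term has $L_2$ norm at most $C\varepsilon$. ∎

### A.4 Coupling and ergodicity

Let $\mathcal S_k(z)$ be the real Jacobian of $\theta_k$ with respect to the initial condition $z$.

**Lemma A.4.** *There is $p<\infty$ such that, for all $\mathcal F_0$-measurable $z\in\Omega$ and $v\in\mathbb C^d$,*

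$$
\mathsf E_0|\mathcal S_k(z)v|^2\le Ce^{-cak}\,e^{p\psi(z)}\,V_0\,|v|^2 .
$$

*Proof.* Assume $v\ne0$. The vector $v_k=\mathcal S_k(z)v$ evolves as $v_{k+1}=v_k+aJ_{k+1}v_k$, where

$$
J_{k+1}v=\omega_{k+1}\big[(\nabla\chi(\theta_k)\cdot v)\,F_{k+1}(\theta_k)+\chi_kF_{k+1}'(\theta_k)v\big].
$$

The operators $J_{k+1}$ are uniformly bounded, so $v_k\neq0$ for small $a$. Let $\bar J(z)$ be the real Jacobian of $\chi\bar f$. Lemma A.2 gives $|\mathsf E_k[J_{k+1}]-\bar J(\theta_k)|\le C\varepsilon V_k$.

Let the real matrix $\Pi>0$ solve $A^{*\intercal}\Pi+\Pi A^*=-I$, and write $|v|_\Pi^2=v\cdot\Pi v$. The function $\bar J$ is Lipschitz, with $\bar J(\theta^*)=A^*$. Hence, for some positive constants $c_1$ and $C_1$,

$$
2\,v\cdot\Pi\bar J(z)v\le(-1+C|z-\theta^*|)|v|^2\le(-2c_1+C_1|z-\theta^*|^2)\,|v|_\Pi^2 . \tag{10}
$$

Choose $p$ with $pc_\psi\ge C_1$, and put $\mathcal N_k=e^{p\psi(\theta_k)}|v_k|_\Pi^2$. Lemma A.1(iii) gives

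$$
\frac{\mathcal N_{k+1}}{\mathcal N_k}=1+a\Big[p\,\Lambda(\theta_k)\cdot\omega_{k+1}F_{k+1}(\theta_k)+\frac{2\,v_k\cdot\Pi J_{k+1}v_k}{|v_k|_\Pi^2}\Big]+O(a^2),
$$

where the remainder has a deterministic bound. By (10), Lemma A.1(ii) and the choice of $p$, for small $a$,

$$
\mathcal N_{k+1}\le2\mathcal N_k,\qquad\mathsf E_k[\mathcal N_{k+1}]\le(1-c_1a+C_2a\varepsilon V_k)\,\mathcal N_k .
$$

Set $s=c_1a/(4\pi(V))$. Assumption (A1) gives $\mathsf E_k[V_{k+1}]\le\pi(V)+b_0\rho^TV_k$, and therefore

$$
\mathsf E_k[\mathcal N_{k+1}(1+sV_{k+1})]\le\mathcal N_k\big[1-\tfrac12c_1a+(C_2a\varepsilon+2sb_0\rho^T)V_k\big].
$$

The coefficient of $V_k$ is at most $s/2$ once $T\ge T_0$, where $T_0$ does not depend on $a$. If $\rho=0$, this coefficient is zero for every $T$. Provided $c_1a\le1$, the right side is then at most $(1-\frac12c_1a)\,\mathcal N_k(1+sV_k)$. Iterate this bound and use $\psi\ge0$. ∎

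*Proof of Theorem 2.2(i).* We use backward iteration [18]. Let $\theta_k^{[m]}$ be the value at time $k$ of the recursion started from $\theta_0$ at time $k-m$.

The variable $\theta_k^{[m+1]}$ is obtained by starting at time $k-m$ from an $\mathcal F_{k-m}$-measurable point $\theta_0+a\chi(\theta_0)u$, with $|u|\le2\ell$. By Lemma A.1(iii), $\psi\le\psi(\theta_0)+C$ on the segment joining this point to $\theta_0$. Integrating Lemma A.4 along the segment gives

$$
\|\theta_k^{[m+1]}-\theta_k^{[m]}\|_2\le C(\theta_0)\,a\,e^{-cam}.
$$

Summing over $m$ shows that $\theta_k^{[m]}$ converges, a.s. and in $L_2$, to a limit $\theta_k^\infty\in\overline\Omega$ with

$$
\|\theta_k^{[m]}-\theta_k^\infty\|_2\le C(\theta_0)\,e^{-cam}. \tag{11}
$$

The limit is stationary and adapted, and it solves (3) by continuity. Since $\theta_k=\theta_k^{[k]}$ and $ak=\alpha kT$, the bound in the theorem follows from (11).

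Any two initial points are joined by a smooth path in $\Omega$. Integrating Lemma A.4 along that path shows that they give the same limit. ∎

The sequence of data blocks and phases is ergodic under (A1). The Borel-Cantelli lemma, (11) and Birkhoff's theorem now show that, for every continuous $\varphi$ on $\overline\Omega$,

$$
\frac1K\sum_{k<K}\varphi(\theta_k)\to\mathsf E[\varphi(\theta_0^\infty)]\quad\text{a.s.} \tag{12}
$$

The law of $\theta_0^\infty$ is the same for the four copies. Letting $K\to\infty$ in (7) gives

$$
\mathsf E|\theta_0^\infty-\theta^*|^2\le C(a/B+\varepsilon^2). \tag{13}
$$

We have $0\le1-\chi(z)\le C|z-\theta^*|^2$ on $\overline\Omega$. Hence $\bar\chi:=\mathsf E[\chi(\theta_0^\infty)]$ satisfies

$$
0\le1-\bar\chi\le C(a+\varepsilon^2)\le\tfrac12 . \tag{14}
$$

### A.5 Bias and variance

*Proof of Theorem 2.2(ii).* By Lemma A.1(iii), the disc $\{\theta_k+a\chi_k\zeta F_{k+1}(\theta_k):|\zeta|\le2\}$ lies in $\overline\Omega$. Let $h$ be holomorphic on $\mathcal B$. Average first over $\omega_{k+1}$, using Lemma 2.1, and then over the data. This gives the exact identity

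$$
\mathsf E_k[h(\theta_{k+1})]-h(\theta_k)=a\chi_k\,h'(\theta_k)\big[\bar f(\theta_k)+e_k(\theta_k)\big]. \tag{15}
$$

Apply (15) to the stationary solution with $h=g_H$. The left side has mean zero, so

$$
\mathsf E\big[\chi(\theta_0^\infty)\{H(\theta_0^\infty)-H(\theta^*)\}\big]=\mathsf E\big[\chi(\theta_0^\infty)\,g_H'(\theta_0^\infty)\,e_0(\theta_0^\infty)\big]. \tag{16}
$$

The right side is $O(\varepsilon)$ by Lemma A.2, and it vanishes when $\rho=0$.

By (12), $\hat\theta_N$ converges a.s. to $\mathsf E[\chi(\theta_0^\infty)\operatorname{Re}\theta_0^\infty]/\bar\chi$. Take $H(z)=z$ in (16) and use (14). ∎

*Proof of Theorem 2.2(iii).* **Step 1: a martingale representation.** Define $\mathcal R_{k+1}$ by

$$
g(\theta_{k+1})-g(\theta_k)=a\big[\chi_kg'(\theta_k)\,\omega_{k+1}F_{k+1}(\theta_k)+\mathcal R_{k+1}\big].
$$

Taylor's formula gives $|\mathcal R_{k+1}|\le Ca|F_{k+1}(\theta_k)|^2$. By Lemma 2.1, the average of $\mathcal R_{k+1}$ over $\omega_{k+1}$ alone is zero. Consequently,

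$$
\mathcal W_{k+1}=\chi_kg'(\theta_k)\big(\omega_{k+1}F_{k+1}(\theta_k)-\mathsf E_k[F_{k+1}(\theta_k)]\big)+\mathcal R_{k+1}
$$

is a bounded martingale difference sequence. Since $g'(z)\bar f(z)=\theta^*-z$,

$$
\chi_k\tilde\theta_k=\mathcal W_{k+1}+\chi_kg'(\theta_k)e_k(\theta_k)-\frac{g(\theta_{k+1})-g(\theta_k)}a. \tag{17}
$$

**Step 2: cancellation of the phases.** Lipschitz continuity gives $|\chi_kg'(\theta_k)F_{k+1}(\theta_k)-G^*\xi_{k+1}|\le C|\tilde\theta_k|$. The vector $G^*\xi_{k+1}$ is real, and $\frac14\sum_j\operatorname{Re}\omega_{k+1}^j=1$. Therefore

$$
\overline{\mathcal W}_{k+1}:=\frac14\sum_j\operatorname{Re}\mathcal W_{k+1}^j=G^*\big(\xi_{k+1}-e_k(\theta^*)\big)+r_{k+1}, \tag{18}
$$

where $\{r_{k+1}\}$ are martingale differences with

$$
|r_{k+1}|\le C\Big(\sum_j|\tilde\theta_k^j|+a|\xi_{k+1}|\Big). \tag{19}
$$

Let $S=\frac1{4K}\sum_{k<K}\sum_j\chi(\theta_k^j)\operatorname{Re}\tilde\theta_k^j$. Sum (17), and use (18), (19), orthogonality and (9). This gives

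$$
\Big\|S-\frac1K\sum_{k=1}^KG^*\xi_k\Big\|_2\le C\Big(\frac1{aK}+\varepsilon+\sqrt{\frac{\mathsf E[Q]+a^2/B}K}\Big)\le C\eta .
$$

Let $\mathcal E$ denote the bracket in (5). Since $aK=\alpha N$ and $BK\ge N/2$, we have $\eta\le C\mathcal E$. Lemma A.2(ii) then gives

$$
\Big\|S-\frac1N\sum_{n=1}^NG^*\Delta_n\Big\|_2\le C\mathcal E,\qquad\|S\|_2\le C(N^{-1/2}+\mathcal E). \tag{20}
$$

**Step 3: the denominator.** Let $\bar\chi_K=\frac1{4K}\sum_{k<K}\sum_j\chi(\theta_k^j)$, so that $S=\bar\chi_K(\hat\theta_N-\theta^*)$. Lemma A.3 gives $0\le1-\bar\chi_K\le CQ\le Ca+CZ$. Since $\hat\theta_N$ is bounded,

$$
|\hat\theta_N-\theta^*-S|=(1-\bar\chi_K)\,|\hat\theta_N-\theta^*|\le Ca\,|\hat\theta_N-\theta^*|+CZ .
$$

The constant multiplying $a$ does not depend on $\theta_0$. When $Ca\le1/2$, we obtain $|\hat\theta_N-\theta^*-S|\le Ca|S|+CZ$. By (20) and Lemma A.3, the $L_2$ norm of the right side is at most $C\mathcal E$. Together with (20), this proves (5). ∎

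*Proof of Theorem 2.3.* Here $e_k\equiv0$ and $\xi_k=\Delta_k$. The first two conclusions follow from Theorem 2.2(ii) and (iii).

For fixed $a$, the increment $\overline{\mathcal W}_{k+1}$ is a Lipschitz function of the four iterates at time $k$. By (11), replacing the iterates by the stationary solution changes $\sum_k\overline{\mathcal W}_k$ by an amount that is bounded in $L_2$.

Stationary ergodic martingale differences with finite variance satisfy the central limit theorem [9]. Also $\bar\chi_K\to\bar\chi$ a.s. The representation (17) thus gives asymptotic normality, with

$$
\Sigma_\alpha=\mathsf E\big[\overline{\mathcal W}_1\overline{\mathcal W}_1^\intercal\big]/\bar\chi^2,
$$

where the expectation is in steady state.

To compare $\Sigma_\alpha$ with $\Sigma^*$, consider the matrix-valued function

$$
H(z)=g'(z)\,\mathsf E\big[(f(z,\Phi_1)-\bar f(z))\,\Delta_1^\intercal\big].
$$

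It is holomorphic on $\mathcal B$, and $H(\theta^*)=G^*\Sigma_\Delta$. Average over $\omega_1$, then over $\Phi_1$, and apply (16) to each entry of $H$. We obtain

$$
\mathsf E\big[\overline{\mathcal W}_1\Delta_1^\intercal\big]=\operatorname{Re}\mathsf E\big[\chi(\theta_0^\infty)H(\theta_0^\infty)\big]=\bar\chi\,G^*\Sigma_\Delta .
$$

Hence $\overline{\mathcal W}_1/\bar\chi-G^*\Delta_1$ is uncorrelated with $G^*\Delta_1$, and

$$
\Sigma_\alpha=\Sigma^*+\mathsf{Cov}\big(\overline{\mathcal W}_1/\bar\chi-G^*\Delta_1\big).
$$

By (18), (19), (13) and (14), the last covariance has trace at most $Ca$. ∎

### A.6 Lower bounds

In this subsection $\mathsf E_\mu$ denotes expectation under the i.i.d. law with mean $\mu$. Under $\mathsf E_0$, the products $X_iX_j$ with $i<j$ are orthonormal.

We use two classical facts [15].

- *Markov's inequality.* A polynomial $p$ of degree $n$ satisfies $\sup|p'|\le n^2\sup|p|$ on $[-1,1]$.
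- *Bernstein's theorem.* If polynomials of degree at most $m$ approximate a function uniformly on $[-1,1]$ with error $O(e^{-\alpha m})$, then that function is analytic on the interval.

*Proof of Theorem 3.2(i).* Suppose that $\sup_{\mathcal C}|y-\mu^2|\le e^{-A\Gamma}$, where $A$ is a large absolute constant. Put $M=\lceil A\Gamma/\alpha\rceil$ and $\beta=2\kappa e^{-A\Gamma}$. Then, under every law in $\mathcal C$,

$$
|\mathsf E[Y_M]-\mu^2\mathsf E[w_M]|\le\beta . \tag{21}
$$

For each lag $\tau\ge1$, define

$$
C_\tau=\sum_{\substack{-M<i<j\le0\\ j-i=\tau}}\mathsf E_0[Y_MX_iX_j].
$$

We show that $\sum_\tau C_\tau$ is bounded away from zero, although neither short nor long lags can contribute much.

**Step 1: the total.** On the window of length $M$, the i.i.d. law with mean $\mu$ has density $\prod_i(1+\mu X_i)$ with respect to the fair law. Thus $\mathsf E_\mu[Y_M]-\mu^2\mathsf E_\mu[w_M]$ is a polynomial in $\mu$ of degree at most $M+2$. Its coefficient of $\mu^2$ is $\sum_\tau C_\tau-\mathsf E_0[w_M]$. Applying Markov's inequality twice to (21) gives

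$$
\Big|\sum_\tau C_\tau-\mathsf E_0[w_M]\Big|\le(M+2)^4\beta . \tag{22}
$$

Also $\mathsf E_0[w_M]\ge1/\kappa-\beta$.

**Step 2: short lags.** Fix $\tau\ge1$ and $r\in[-1,1]$. Let hidden resets occur independently at each time with probability $1/2$. The *age* at time $n$ is the time since the latest reset, and is zero at a reset.

If the age differs from $\tau$, let $X_n$ be a fresh fair sign. If the age equals $\tau$, let $X_n=X_{n-\tau}$ with probability $(1+r)/2$, and $X_n=-X_{n-\tau}$ otherwise.

The age capped at $\tau+1$, the sign at the latest reset, and $X_n$ together form a finite-state chain. It regenerates with probability $1/2$ at each step. The law of $\{X_n\}$ therefore belongs to $\mathcal C$, and $\mu=0$ by symmetry.

Given the resets, the density of the window with respect to the fair law is $\prod(1+rX_nX_{n-\tau})$. The product is over those $n$ of age $\tau$ for which both $n$ and $n-\tau$ lie in the window. Each time has age $\tau$ with probability $2^{-\tau-1}$. It follows that $\mathsf E[Y_M]$ is a polynomial in $r$ of degree at most $M$, with linear coefficient $2^{-\tau-1}C_\tau$. By (21) and Markov's inequality,

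$$
|C_\tau|\le2^{\tau+1}M^2\beta . \tag{23}
$$

**Step 3: long lags.** Let $m\le M$. If $j\le0$ and $j-i\ge m$, then $X_i$ is independent of $(Y_m,X_j)$ under $\mathsf E_0$. So $Y_M$ may be replaced by $Y_M-Y_m$ in $C_\tau$ for every $\tau\ge m$. There are fewer than $M^2$ pairs, and the Cauchy-Schwarz inequality gives

$$
\Big|\sum_{\tau\ge m}C_\tau\Big|\le2\kappa Me^{-\alpha m}. \tag{24}
$$

**Step 4: the contradiction.** Combining (22)–(24),

$$
\frac1\kappa\le2^{m+2}(M+2)^4\beta+2\kappa Me^{-\alpha m}.
$$

Choose $m=\lceil\alpha^{-1}\log(4\kappa^2M)\rceil$, so that the last term is at most $1/(2\kappa)$.

Recall that $\Gamma\ge\log(\kappa/\alpha)\ge1$. For an absolute constant $C$, we have $\log(M+2)\le C(1+\log A)\log(\kappa/\alpha)$ and $m\le C(1+\log A)\Gamma$. In particular $m\le M$ for large $A$, and after enlarging $C$,

$$
\tfrac12\le\kappa\,2^{m+2}(M+2)^4\beta\le\exp\big([C(1+\log A)-A]\,\Gamma\big).
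$$

This is false when $A$ is large enough. ∎

*Proof of Theorem 3.2(ii).* Put $c_{ij}=\mathsf E_0[YX_iX_j]$ for $i<j$. These coefficients vanish when $j>0$. Redefine $C_\tau=\sum_{j-i=\tau}c_{ij}$.

For $s\ge1$, the variable $Y_s$ does not depend on $X_{-s}$. Bessel's inequality applied to $Y-Y_s$, followed by the Cauchy-Schwarz inequality, gives

$$
\sum_{-s<j\le0}|c_{-s,j}|\le\kappa\sqrt s\,e^{-\alpha s}. \tag{25}
$$

Hence the $c_{ij}$ are absolutely summable.

Since the estimator is unbiased on $\mathcal C_0$, the bound (21) holds there for every $M$, with $\beta=\kappa e^{-\alpha M}$. So does (22). Replacing $Y_M$ by $Y$ in (22) costs at most $M\kappa e^{-\alpha M}$. Letting $M\to\infty$ gives

$$
\sum_\tau C_\tau=\mathsf E_0[w].
$$

Take $m=\lceil8\Gamma\rceil$. By (25) and the bound $\sqrt s\le\alpha^{-1/2}e^{\alpha s/2}$,

$$
\sum_{\tau\ge m}|C_\tau|\le3\kappa\alpha^{-3/2}e^{-\alpha m/2}\le\frac3{\kappa^3}\le\frac12\mathsf E_0[w].
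$$

It follows that $\sum_{\tau<m}C_\tau\ge\mathsf E_0[w]/2$, and thus $\sum_{\tau<m}C_\tau^2\ge\mathsf E_0[w]^2/(4m)$.

At $\mu=0$ we have $y=0$. A second use of Bessel's inequality gives

$$
\frac1N\mathsf E_0\Big[\Big(\sum_{n=1}^NY^{(n)}\Big)^2\Big]\ge\sum_{\tau<m}\frac1N\sum_{i\in\mathbb Z}\Big(\sum_{n=1}^Nc_{i-n,\,i+\tau-n}\Big)^2 .
$$

By absolute summability, the right side tends to $\sum_{\tau<m}C_\tau^2$. Therefore $\sigma^2\ge1/(4m)\ge1/(36\,\Gamma)$.

Finally, at $\mu=0$ the model (6) has $G^*=I$ and $\Delta_n=(X_n,0)$. Hence $\Sigma_{22}^*=0$. ∎

*Proof of Theorem 3.2(iii).* The functions $\mathsf E_\mu[Y_m]$ and $\mathsf E_\mu[w_m]$ are polynomials in $\mu$ of degree at most $m$. They approximate $\mathsf E_\mu[Y]$ and $\mathsf E_\mu[w]$ within $\kappa e^{-\alpha m}$, uniformly on $[-1,1]$. By Bernstein's theorem, both limits are analytic. Their ratio is analytic because $\mathsf E_\mu[w]\ge1/\kappa$. ∎
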